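\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thma}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M_g}
\newcommand{\cM}{\overline{\mathcal M}_g}
\newcommand{\cSo}{\overline{\mathcal S}^-_g}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G_g}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{On the slope of strata of Abelian differentials.}
\author{Claude}
\date{Autonomous unpublished manuscript}

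\begin{abstract}
Let $\HH$ be a connected component of a stratum of holomorphic differentials of genus $g$, and consider the closure in $\cM$ of the locus of curves carrying a differential from $\HH$. Its codimension can be as large as $g-2$. We prove that, unless $\HH$ is hyperelliptic, the slope of this locus is at most $3+O(1/g)$ times the slope of $\cM$. By a theorem of Bakker and Grushevsky it is therefore $O(1/\log^2 g)$, uniformly in the stratum. The main step is a bound valid for all effective divisors on $\cM$: a divisor of class $a\lambda-\sum b_i\delta_i$ has multiplicity at most $(g/6+O(1))a$ along the odd and the even locus of curves with a subcanonical point. As a consequence, in large genus every complete family of stable curves of maximal variation through a general point of a non-hyperelliptic stratum has a base of general type.
\end{abstract}

\maketitle

\section{Introduction.}

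This paper is about effective divisors of small slope on strata of Abelian differentials. The moduli space $\cSo$ of odd spin curves is birational to one such stratum, taken modulo scaling, since the square of a section of a general odd theta characteristic has $g-1$ double zeros. The divisor with which G.~Farkas and A.~Verra~\cite{FV} proved that $\cSo$ is of general type for $g\geq 12$ is the next stratum, where two zeros have merged. M.~Basok~\cite{Ba} computed the classes of two related divisors on $\cSo$, the Caustic and the Base Point divisor. D.~Chen, M.~Costantini and M.~M\"oller~\cite{CCM} found enough divisors to show that many deeper strata are of general type. Behind these computations stands the question of how small the slope of an effective divisor on such a space can be.

We work over $\CC$. Let $\cM$ be the moduli stack of stable curves, let $\lambda$ be the Hodge class, and let $\delta=\sum\delta_i$ be the class of the boundary. The \emph{slope} of an irreducible closed subvariety $Z\subset\cM$ of positive dimension that meets $\M$ is
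\[
  s(Z)=\inf\{s\in\mathbb Q\ \mid\ (s\lambda-\delta)|_Z\text{ is big}\}.
\]
We write $s_g=s(\cM)$. B.~Bakker and S.~Grushevsky recently found the order of this number (see~\cite[Theorem~1.1]{BG}):

\begin{thma}\label{thm:BG}
There are absolute constants $0<c_1<c_2$ such that
\[
  \frac{c_1}{\log^2 g}\leq s_g\leq \frac{c_2}{\log^2 g}.
\]
\end{thma}

The divisors in this theorem can be pulled back to $\cSo$ and to any other stratum that dominates $\M$. They are produced by a dimension count, however, which does not say where they vanish, and a deeper stratum might lie in all of them. This does happen. The hyperelliptic locus is swept out by families with $\delta/\lambda=8+4/g$ (see~\cite{CH}), so its slope is greater than $8$ in every genus. We will show that the hyperelliptic components are the only components of strata whose slope stays away from zero.

\begin{defin}
Let $\HH$ be a connected component of a stratum $\HH(m_1,\dots,m_n)$ of holomorphic differentials of genus $g\geq 4$. We denote by $\mathcal M(\HH)$ the closure of its image in $\cM$. The \emph{subcanonical loci} $\G^+$ and $\G^-$ are the loci $\mathcal M(\HH)$ of the even and the odd non-hyperelliptic component of $\HH(2g-2)$.
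\end{defin}

The subcanonical loci have dimension $2g-1$, the same as the hyperelliptic locus. Here is our main result.

\begin{thma}\label{thm:main}
There are absolute constants $c$ and $g_0$ such that for every $g\geq g_0$ there is a Zariski open subset $U_g\subset\M$ with the following properties.
\begin{enumerate}
  \item $U_g$ meets $\mathcal M(\HH)$ for every non-hyperelliptic component $\HH$ of every stratum of holomorphic differentials of genus $g$.
  \item Every family of stable curves over a smooth projective curve $B$ with at least one fiber in $U_g$ satisfies $\delta\cdot B\leq (3+c/g)\,s_g\,(\lambda\cdot B)$.
  \item Every irreducible closed subvariety $Z\subset\cM$ of positive dimension that meets $U_g$ satisfies $s(Z)\leq(3+c/g)\,s_g$.
\end{enumerate}
In particular, uniformly over all non-hyperelliptic components $\HH$,
\[
  s(\mathcal M(\HH))\leq\Bigl(3+\frac cg\Bigr)s_g=O\Bigl(\frac1{\log^2 g}\Bigr).
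\]
\end{thma}

The theorem rests on a bound for multiplicities that holds for divisors of any slope. The multiplicity of a divisor at a point $[C]$ is computed on the versal deformation space of $C$. The multiplicity along an irreducible subvariety is the multiplicity at its general point.

\begin{thma}\label{thm:mult}
There are absolute constants $c_3$ and $g_0$ with the following property. Let $g\geq g_0$, and let $D$ be an effective divisor on $\cM$ of class $a\lambda-\sum b_i\delta_i$ with all $b_i\geq 0$. Then
\[
  \mult_{\G^\pm}D\leq\Bigl(\frac g6+c_3\Bigr)a.
\]
\end{thma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $s_g>0$, we can choose an effective divisor $D$ of class $a\lambda-b\delta$ with $b>0$ and $a/b\leq(1+1/g)s_g$. Put
\[
  U_g=\{[C]\in\M\ \mid\ \mult_{[C]}D\leq (g/6+c_3)a\}.
\]
This set is open, and it meets both $\G^+$ and $\G^-$ by Theorem~\ref{thm:mult}. By Lemma~\ref{lemma:adjacent}, each locus $\mathcal M(\HH)$ in (1) contains $\G^+$ or $\G^-$, so (1) follows. For a family as in (2), Proposition~\ref{prop:family} gives
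\[
  b\,(\delta\cdot B)\leq\Bigl(1+\frac{12(g/6+c_3)}{g-1}\Bigr)a\,(\lambda\cdot B)=\bigl(3+O(1/g)\bigr)a\,(\lambda\cdot B),
\]
which is (2).

Now let $Z$ be as in (3). By (2) and stable reduction, the class $(3+c/g)s_g\lambda-\delta$ has non-negative degree on every curve through a general point of a resolution of $Z$. Hence it is pseudo-effective there by~\cite[Theorem~0.2]{BDPP}. The class $\lambda$ is big on $Z$, because it is ample on the Satake compactification of $\M$. This proves (3).
\end{proof}

Once the slope is less than $1$, the singular fibers are too few to account for the positivity of the Hodge bundle. This gives the analogue of the geometric Lang conjecture for the stacks $\mathcal M(\HH)$.

\begin{cor}\label{cor:Lang}
Let $g$ be sufficiently large. Let $V$ be a smooth projective variety of positive dimension carrying a family of stable curves of genus $g$. Suppose that the moduli map is generically finite onto its image and that some fiber lies in $U_g$. Then $V$ is of general type. If $V$ is a curve of genus $\gamma$, then the family has $O\bigl(g(\gamma-1)/\log^2g\bigr)$ singular fibers, with an absolute implied constant.
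\end{cor}

Let us explain how Theorem~\ref{thm:mult} is proved and why the order $g$ is the one we need. Suppose that $D$ has multiplicity $\nu$ along a family $\pi:X\to B$. The leading Taylor term of its equation is then a non-zero section of
\[
  \OO(D)|_B\otimes\Sym^\nu\pi_*\omega_\pi^{\otimes 2}.
\]
Each of the $\nu$ factors contributes at most $12(\lambda\cdot B)/(g-1)$ to the degree. A multiplicity of order $ga$ therefore costs only a constant factor in the slope.

To bound the multiplicity we use the same section on families for which this contribution is \emph{negative}. These families consist of covers of a fixed elliptic curve with a point $p$ of ramification index $2g-2$ and a moving simple ramification point $q$. They lie in $\HH(2g-3,1)$, and they meet the minimal stratum when $q$ runs into $p$. The leading term involves only the quadratic differentials conormal to $\HH(2g-3,1)$. These vanish at $q$ and have order at most $g-4$ at $p$, and the two facts together make the conormal bundle negative. The remaining input is that almost all collisions of $p$ and $q$ leave the curve smooth, and that both parities occur equally often. This follows from the known asymptotics of Masur--Veech volumes.

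Several of the ingredients are classical. Differentiating a section along a subvariety is used in~\cite{EKL}, and for Siegel modular forms in~\cite{We}. Covers of an elliptic curve were used as test curves for slopes by Chen~\cite{Ch}. Their degenerations and the relation to volumes come from~\cite{EMZ} and~\cite{CMSZ}. The proof of Corollary~\ref{cor:Lang} follows the method of~\cite{VZ} and~\cite{CP}. The new point is the negativity of the conormal bundle along the test curves, together with the bound on multiplicities that it gives. For arbitrary subvarieties of the coarse moduli space, Farkas~\cite{Fa} has shown that those of codimension at most $(g-1)/1250$ that meet $\M$ are not uniruled.

The order $1/\log^2g$ in Theorem~\ref{thm:main} is sharp for the strata that dominate $\M$. We do not prove a matching lower bound for the other strata. Corollary~\ref{cor:Lang} concerns actual families of stable curves, and we make no claim about subvarieties of the coarse moduli space.

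\bigskip
Section~\ref{sec:strata} collects the facts on strata and their volumes that we quote. In Section~\ref{sec:leading} we construct the leading term and find the conormal directions to $\HH(2g-3,1)$. Section~\ref{sec:test} contains the computations with test curves and the proof of Theorem~\ref{thm:mult}. Corollary~\ref{cor:Lang} is proved in Section~\ref{sec:Lang}. In Section~\ref{sec:check} we check the intersection numbers against a known relation in genus two.

\section{Strata of Abelian differentials.}\label{sec:strata}

The stratum $\HH(m_1,\dots,m_n)$ parametrizes pairs $(C,\omega)$, where $C$ is a smooth curve of genus $g$ and $\omega$ is a holomorphic differential whose zeros have orders $m_1,\dots,m_n$. It is a smooth orbifold of dimension $2g+n-1$. An entry $m_i=0$ stands for a marked point.

\subsection{Connected components.}

Let $g\geq 4$. By the classification of M.~Kontsevich and A.~Zorich~\cite{KZ}, the strata $\HH(2g-2)$ and $\HH(g-1,g-1)$ each have one hyperelliptic component. Apart from these, a stratum has one component if some $m_i$ is odd. It has two if all $m_i$ are even, and they are distinguished by the parity of the theta characteristic $\frac12\operatorname{div}\omega$. We write $\HH^+(2g-2)$ and $\HH^-(2g-2)$ for the even and the odd non-hyperelliptic component of the minimal stratum.

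\begin{lemma}\label{lemma:adjacent}
The closure of every non-hyperelliptic component $\HH$ in the Hodge bundle contains $\HH^+(2g-2)$ or $\HH^-(2g-2)$. The stratum $\HH(2g-3,1)$ is irreducible, and its closure contains both.
\end{lemma}

\begin{proof}
Let $(C,\omega)\in\HH^\pm(2g-2)$. The curve $C$ is not hyperelliptic. Breaking up the zero as in~\cite[Section~4.2]{KZ} gives differentials of any type $(m_1,\dots,m_n)$ arbitrarily close to $(C,\omega)$. Their curves are not hyperelliptic, and the parity is preserved if all $m_i$ are even. The lemma now follows from the classification.
\end{proof}

E.~Bullock~\cite{Bu} proved that the zero $p$ of a general differential in $\HH^-(2g-2)$ has Weierstrass gaps $1,2,\dots,g-1,2g-1$. By Lemma~\ref{lemma:adjacent} and semicontinuity, a general $(C,\omega)\in\HH(2g-3,1)$ with $\operatorname{div}\omega=(2g-3)p+q$ therefore satisfies
\begin{equation}\label{eq:gap}
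  h^0(C,(g-1)p)=1.
\end{equation}

\subsection{Square-tiled surfaces and volumes.}\label{subsec:volumes}

Let $E=\CC/\mathbb Z[i]$, with coordinate $z$. A \emph{square-tiled surface} is a connected cover $f:C\to E$ branched only over $0$, with all marked points lying over $0$. It defines a point $(C,f^*dz)$ of a stratum, and these points are the lattice points in period coordinates.

In a stratum of dimension $r$, the number of square-tiled surfaces of degree at most $d$ is asymptotic to $\frac{\vol}{2r}\,d^r$ as $d\to\infty$ (see~\cite{EO} and~\cite{Zo}). Here $\vol$ is the Masur--Veech volume, normalized as in~\cite{EMZ} and~\cite{CMSZ}. The same holds for each connected component. It also holds after a proper Zariski closed $\CC^*$-invariant subset is removed from the component: the complement is open and has full measure, so counting lattice points in its period charts gives the same lower bound.

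For $j\geq 1$ put $v_j=(2j-1)\vol\HH(2j-2)$. Let $N_j(d)$ be the number of square-tiled surfaces of degree at most $d$ in $\HH(2j-2)$. Then
\begin{equation}\label{eq:count}
  (2j-1)N_j(d)\sim\frac{v_j}{4j}\,d^{2j},\qquad d\to\infty.
\end{equation}
We need two facts about volumes in large genus:
\begin{equation}\label{eq:volumes}
  \lim_{j\to\infty}v_j=4,\qquad\qquad
  \rho^\pm:=\frac{\vol\HH^\pm(2g-2)}{\vol\HH(2g-2)}=\frac12+O(1/g).
\end{equation}
The first is proved in~\cite{Sa} and~\cite{Ag}; see also~\cite[Theorem~1.5]{CMSZ}. The second is~\cite[Theorem~1.6]{CMSZ}. The hyperelliptic component does not affect it, because its volume is $\frac{2\pi^{2g}}{(2g+1)!}\cdot\frac{(2g-3)!!}{(2g-2)!!}$ by~\cite{AEZ}.

\section{The leading term of a divisor along a family.}\label{sec:leading}

In this section and the next, $D$ is an effective divisor on $\cM$ of class $a\lambda-\sum b_i\delta_i$ with all $b_i\geq 0$.

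\subsection{Construction of the leading term.}

Let $\pi:X\to B$ be a family of stable curves with smooth general fiber over a smooth connected projective curve, and let $\varphi:B\to\cM$ be its moduli map. For $b\in B$ put $\mu_b=\mult_{\varphi(b)}D$, and let $\nu=\min_b\mu_b$. This minimum is attained at the general point of $B$.

\begin{lemma}\label{lemma:leading}
The terms of degree $\nu$ in the Taylor expansions of local equations of $D$ define a non-zero section
\[
  G\in H^0\bigl(B,\ \varphi^*\OO(D)\otimes\Sym^\nu\pi_*\omega_\pi^{\otimes2}\bigr).
\]
Suppose that near $b$ the family is pulled back from a family over a disc by a function $s$ with $s(b)=0$. Then $\ord_bG\geq(\mu_b-\nu)\ord_bs$.
\end{lemma}

\begin{proof}
Let $F$ be the section of $\OO(D)$ that defines $D$. Its $(\nu-1)$-jet vanishes along $B$. Hence its $\nu$-jet is a non-zero section of $\varphi^*(\OO(D)\otimes\Sym^\nu\Omega_{\cM})$. The natural map
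\[
  \varphi^*\Omega_{\cM}=\pi_*(\Omega_\pi\otimes\omega_\pi)\to\pi_*\omega_\pi^{\otimes2}
\]
is an isomorphism at the smooth fibers, and we let $G$ be the image of the $\nu$-jet.

In local coordinates the components of the $\nu$-jet are the partial derivatives of $F$ of order $\nu$. Each of them has multiplicity at least $\mu_b-\nu$ at $\varphi(b)$. Under the assumption of the lemma, local coordinates centered at $\varphi(b)$ pull back to multiples of $s$. This gives the second assertion.
\end{proof}

\subsection{Families through a point of small multiplicity.}

\begin{prop}\label{prop:family}
Suppose that the family has a smooth fiber $C$ with $\mult_{[C]}D\leq\mu$. Then
\[
  \sum_i b_i\,(\delta_i\cdot B)\leq\Bigl(a+\frac{12\mu}{g-1}\Bigr)(\lambda\cdot B).
\]
\end{prop}

\begin{proof}
The sheaf $\omega_\pi$ is nef by~\cite{Ar}, and $\kappa:=\omega_\pi^2=(12\lambda-\delta)\cdot B$. If $M$ is a line subbundle of $\pi_*\omega_\pi^{\otimes2}$, then $2\omega_\pi-\pi^*M$ is effective. Intersecting it with $\omega_\pi$ gives $\deg M\leq\kappa/(g-1)$.

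The same argument applies after any finite base change. So the dual of $\pi_*\omega_\pi^{\otimes2}$, twisted by a $\mathbb Q$-divisor of degree $\kappa/(g-1)$, is nef, and so are its symmetric powers (see~\cite[Sections~6.1 and~6.2]{La}). The section $G$ is a non-zero map from $\Sym^\nu(\pi_*\omega_\pi^{\otimes2})^\vee$ to $\varphi^*\OO(D)$. Hence
\[
  D\cdot B+\frac{\nu\kappa}{g-1}\geq0.
\]
It remains to use $\nu\leq\mu$ and $0\leq\kappa\leq12\,\lambda\cdot B$.
\end{proof}

\subsection{Conormal directions to $\HH(2g-3,1)$.}\label{subsec:conormal}

From now on $\nu$ denotes the least value of $\mult_{[C]}D$ for $(C,\omega)\in\HH(2g-3,1)$, and we put $\mu^\pm=\mult_{\G^\pm}D$. By Lemma~\ref{lemma:adjacent} and semicontinuity,
\begin{equation}\label{eq:nu}
  \nu\leq\min(\mu^+,\mu^-).
\end{equation}
Let $\HH^\circ\subset\HH(2g-3,1)$ be the set where $\mult_{[C]}D=\nu$ and~\eqref{eq:gap} holds. It is Zariski open, dense and $\CC^*$-invariant. For $(C,\omega)\in\HH^\circ$ with $\operatorname{div}\omega=(2g-3)p+q$ we put
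\[
  N(C,\omega)=\{\omega\cdot dh\ \mid\ h\in H^0(C,\OO_C((2g-4)p))\}\subset H^0(C,K_C^{\otimes 2}).
\]

\begin{lemma}\label{lemma:conormal}
Let $(C,\omega)\in\HH^\circ$.
\begin{enumerate}
  \item The leading term at $[C]$ of a local equation of $D$ lies in $\Sym^\nu N(C,\omega)$.
  \item Every non-zero $\xi\in N(C,\omega)$ vanishes at $q$ and satisfies $\ord_p\xi\leq g-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\nu>0$. Let $\theta$ be a smooth closed $1$-form with compact support in $C\smallsetminus\{p,q\}$. For small $\varepsilon$, the closed form $\omega+\varepsilon\theta$ is holomorphic for the complex structure with Beltrami differential $\varepsilon\theta^{0,1}/(\omega+\varepsilon\theta^{1,0})$, and it has the same zeros as $\omega$. This gives a path in $\HH(2g-3,1)$ whose image in $\M$ has tangent vector $[\theta^{0,1}/\omega]\in H^1(C,T_C)$. Let $W$ be the space of all these vectors.

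All partial derivatives of order $\nu-1$ of a local equation of $D$ vanish along such a path. Differentiating at $\varepsilon=0$ shows that the leading term, as a polynomial on $H^1(C,T_C)$, is invariant under translation by $W$. So it lies in $\Sym^\nu W^\perp$.

A quadratic differential $\xi$ lies in $W^\perp$ if and only if $\int_C(\xi/\omega)\wedge\theta=0$ for every $\theta$. By Poincar\'e duality this means that $\xi/\omega$ is exact on $C\smallsetminus\{p,q\}$, so that $\xi/\omega=dh$ for a meromorphic function $h$. The form $\xi/\omega$ has a pole of order at most $2g-3$ at $p$ and at most $1$ at $q$. Hence $h$ has a pole of order at most $2g-4$ at $p$ and is regular elsewhere. Thus $W^\perp\subset N(C,\omega)$.

(2) Write $\xi=\omega\cdot dh$. It vanishes at $q$ because $\omega$ does and $h$ is regular there. By~\eqref{eq:gap}, the non-constant function $h$ has a pole of order at least $g$ at $p$. Therefore $\ord_p\xi\leq(2g-3)-(g+1)=g-4$.
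\end{proof}

\section{Intersection with test curves.}\label{sec:test}

\subsection{Covers of an elliptic curve with a moving branch point.}\label{subsec:covers}

Fix an integer $d$. Let $\mathcal B_d$ be the set of isomorphism classes of connected covers $f:C\to E$ of degree at most $d$ with exactly two ramification points: a point $p$ of index $2g-2$ with $f(p)=0$, and a point $q$ of index $2$ with $t:=f(q)\neq0$. For such a cover we have $(C,f^*dz)\in\HH(2g-3,1)$. The map $t$ makes $\mathcal B_d$ a finite unramified covering of $E\smallsetminus\{0\}$.

Let $\Delta\subset E$ be a small disc around $0$. When $t\in\Delta$, the monodromy of $f$ over $\Delta$ is generated by a cycle of length $2g-2$ and a transposition. We say that $f$ has \emph{type} $0$, $1$ or $2$ according to the number of letters that the two have in common. The restriction of $f$ to $E\smallsetminus\Delta$ extends to a smooth, possibly disconnected cover $f_0:C_0\to E$ branched only over $0$. We now describe the limit as $t\to0$ for each type. Each description holds after a ramified base change in $t$.

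\emph{Type $0$.} The points $p$ and $q$ lie in different components of $f^{-1}(\Delta)$. The limit is $C_0$. The points $p$ and $q$ stay distinct and keep their ramification indices.

\emph{Type $1$.} The monodromy around $\partial\Delta$ is a cycle of length $2g-1$, so $f_0$ is a square-tiled surface in $\HH(2g-2)$. The component of $f^{-1}(\Delta)$ containing $p$ and $q$ is a disc, on which
\begin{equation}\label{eq:type1}
  z=x^{2g-2}\Bigl(x-\frac{2g-1}{2g-2}\,s\Bigr),\qquad x(p)=0,\quad x(q)=s,\quad t=-\frac{s^{2g-1}}{2g-2}.
\end{equation}
Gluing this disc to the fixed remainder of the cover gives a family of smooth curves over a disc with coordinate $s$, whose central fiber is $C_0$. The stable limit of $(C,p,q)$ is $C_0$ with a rational tail $R$ carrying $p$ and $q$, and the smoothing parameter of the node is $s$. In the coordinate $y=x/s$ on $R$ we have $z=t\,\phi(y)$, where $\phi$ is a fixed polynomial.

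\emph{Type $2$.} The monodromy around $\partial\Delta$ splits the long cycle into two cycles, of lengths $k_1,k_2\geq1$ with $k_1+k_2=2g-2$. They determine two marked points of $C_0$ with ramification indices $k_1$ and $k_2$. The component of $f^{-1}(\Delta)$ containing $p$ and $q$ is an annulus, on which
\[
  z=t\,\phi(y),\qquad\phi(y)=\mathrm{const}\cdot\frac{(y-1)^{2g-2}}{y^{k_1}},\qquad y(p)=1,\quad y(q)=-\frac{k_1}{k_2}.
\]
The constant is chosen so that $\phi(y(q))=1$. The stable limit of $(C,p,q)$ is the union of $C_0$ and the $y$-line $R$, which is attached at $y=0$ and $y=\infty$ to the two marked points. Near the $i$-th node the gluing reads $x^{k_i}=t\,w^{-k_i}$ in suitable coordinates $x$ on $C_0$ and $w$ on $R$. So the smoothing parameter of this node is $t^{1/k_i}$.

\subsection{Degrees of the tautological classes.}\label{subsec:degrees}

Take a connected component of $\mathcal B_d$. Let $B$ be a smooth connected projective curve that covers its completion and over which the curves $(C,p,q)$ form a family of stable pointed curves. The points $b\in B$ with $t(b)=0$ are divided into the three types. Put
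\[
  m_1=\sum_{b\text{ of type }1}\ord_bt,\qquad m_2=\sum_{b\text{ of type }2}\ord_bt.
\]
Let $m_1^\pm$ be the part of $m_1$ that comes from the points with $(C_0,f_0^*dz)\in\HH^\pm(2g-2)$. Finally, let $\psi$ be the cotangent line bundle at $p$ of the family of stable \emph{one-pointed} curves $(C,p)$.

\begin{lemma}\label{lemma:degrees}
We have
\[
  \lambda\cdot B\leq\frac{m_1+7m_2}{24},\qquad\qquad(2g-2)\deg\psi=\frac{m_1}{2g-1}+m_2.
\]
\end{lemma}

\begin{proof}
We work on the family of stable two-pointed curves, with cotangent line bundles $\psi_p$ and $\psi_q$. The leading Taylor coefficients of $f^*dz$ at $p$ and at $q$ are sections of $\psi_p^{\otimes(2g-2)}$ and $\psi_q^{\otimes2}$. They vanish only at the points of type $1$ and $2$. There $f^*dz=t\,d\phi$ along the rational component $R_b$, so both sections vanish to order $\ord_bt$. Hence
\begin{equation}\label{eq:psi}
  (2g-2)\deg\psi_p=2\deg\psi_q=m_1+m_2.
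\end{equation}
The classes $\psi_p$ and $\psi$ differ by the divisor of rational tails. By~\eqref{eq:type1} this divisor has degree $m_1/(2g-1)$ on $B$, which gives the formula for $\deg\psi$.

Let $\omega_{\log}$ be the relative dualizing sheaf twisted by the sections $p$ and $q$. As a section of $\omega_{\log}$, the differential $f^*dz$ has divisor
\[
  (2g-2)p+2q+\sum_b(\ord_bt)\,R_b,
\]
where $b$ runs over the points of type $1$ and $2$. The degree of $\omega_{\log}$ is $0$ on the two sections, and on $R_b$ it equals the type of $b$. Thus $\omega_{\log}^2=m_1+2m_2$. Mumford's relation on $\overline{\mathcal M}_{g,2}$ reads $12\lambda=\kappa_1-\psi_p-\psi_q+\delta$, where $\kappa_1$ is the push-forward of $\omega_{\log}^2$ (see~\cite[Chapter~XIII]{ACG}). It gives
\begin{equation}\label{eq:lambda}
\begin{split}
  12\,\lambda\cdot B={}&m_1+2m_2-\Bigl(\frac12+\frac1{2g-2}\Bigr)(m_1+m_2)\\
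  &+\frac{m_1}{2g-1}+\sum_{b\text{ of type }2}\Bigl(\frac1{k_1}+\frac1{k_2}\Bigr)\ord_bt.
\end{split}
\end{equation}
The last sum is at most $2m_2$. So the right-hand side is at most $\frac12m_1+\frac72m_2$.
\end{proof}

\subsection{Negativity of the conormal bundle.}

Call a component of $\mathcal B_d$ \emph{good} if its image meets $\HH^\circ$, and suppose that $B$ covers a good component. Let $\pi:X\to B$ be the family of unpointed stable curves. Let $\N\subset\pi_*\omega_\pi^{\otimes2}$ be the subbundle whose fiber at a general point of $B$ is $N(C,f^*dz)$.

\begin{lemma}\label{lemma:negative}
The bundle $\N$ has a filtration whose quotients are line bundles of degree at most
\[
  \frac12\Bigl(m_2-\frac{m_1}{2g-1}\Bigr).
\]
\end{lemma}

\begin{proof}
The one-pointed stable model maps to $X$ by contracting rational bridges. Its relative dualizing sheaf is therefore the pullback of $\omega_\pi$, and the section $p$ lies in its smooth locus. Let $\N_i\subset\N$ consist of the sections that vanish along $p$ to order at least $i$ on this model. By Lemma~\ref{lemma:conormal}(2) we have $\N_{g-3}=0$. Taking the $i$-th Taylor coefficient at $p$ gives an injection
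\[
  \N_i/\N_{i+1}\hookrightarrow\psi^{\otimes(i+2)},\qquad0\leq i\leq g-4.
\]

Let $b$ be a point of type $1$, and let $\xi$ be a section of $\N_i$ near $b$. By Lemma~\ref{lemma:conormal}(2), $\xi$ vanishes along $q$. In the coordinates~\eqref{eq:type1} it thus has the form $x^i(x-s)\,u\,dx^2$ with $u$ holomorphic, and its $i$-th Taylor coefficient at $x=0$ is divisible by $s$. So the injection vanishes at $b$ to order at least $\ord_bt/(2g-1)$. This bound is unaffected by the local base change needed for~\eqref{eq:type1}.

Since $\deg\psi\geq0$, every non-zero quotient $\N_i/\N_{i+1}$ has degree at most
\[
  (g-1)\deg\psi-\frac{m_1}{2g-1}.
\]
By Lemma~\ref{lemma:degrees} this is the stated number.
\end{proof}

\begin{prop}\label{prop:one_curve}
If $B$ covers a good component, then
\begin{equation}\label{eq:one_curve}
  \mu^+m_1^++\mu^-m_1^-\leq\frac{2g-1}{24}\,(m_1+7m_2)\,a+\frac\nu2\bigl(m_1+(2g-1)m_2\bigr).
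\end{equation}
\end{prop}

\begin{proof}
The multiplicity of $D$ at a general point of $B$ is $\nu$. By Lemma~\ref{lemma:conormal}(1), the section $G$ of Lemma~\ref{lemma:leading} lies in the subbundle $\varphi^*\OO(D)\otimes\Sym^\nu\N$. By Lemma~\ref{lemma:leading} and~\eqref{eq:type1}, it vanishes at each point $b$ of type $1$ to order at least $(\mu_b-\nu)\ord_bt/(2g-1)$.

The filtration of Lemma~\ref{lemma:negative} induces a filtration of $\Sym^\nu\N$, each of whose quotients is a tensor product of $\nu$ of the line bundles in that lemma. The section $G$ induces a non-zero section of one of these quotients twisted by $\varphi^*\OO(D)$, with at least the same zeros. Therefore
\[
  \sum_{b\text{ of type }1}(\mu_b-\nu)\frac{\ord_bt}{2g-1}\leq D\cdot B+\frac\nu2\Bigl(m_2-\frac{m_1}{2g-1}\Bigr).
\]
Multiply this by $2g-1$ and add $\nu m_1$ to both sides. On the left, $\mu_b\geq\mu^\pm$ at the points counted by $m_1^\pm$, and $\mu_b\geq0$ at the others. On the right, $D\cdot B\leq a\,(\lambda\cdot B)$, which we estimate by Lemma~\ref{lemma:degrees}.
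\end{proof}

\subsection{Counting degenerate fibers.}

Fix $t_0\in\Delta\smallsetminus\{0\}$. Let $n_1(d)$ and $n_2(d)$ be the numbers of points of $\mathcal B_d$ over $t_0$ of type $1$ and of type $2$. Let $n_1^\pm(d)$ be the number of points over $t_0$ of type $1$ that lie on a good component and have $(C_0,f_0^*dz)\in\HH^\pm(2g-2)$.

\begin{lemma}\label{lemma:count}
We have
\[
  \lim_{d\to\infty}\frac{n_1^\pm(d)}{n_1(d)}=\rho^\pm,\qquad\qquad
  \rho:=\limsup_{d\to\infty}\frac{n_2(d)}{n_1(d)}=O(1/g^2).
\]
\end{lemma}

\begin{proof}
A square-tiled surface in $\HH(2g-2)$ has no non-trivial deck transformations. Indeed, the deck group fixes the zero and acts freely elsewhere. So it is cyclic, and a non-trivial cyclic cover of a compact curve cannot have exactly one branch point.

A cycle of length $2g-1$ is the product of a cycle of length $2g-2$ and a transposition in exactly $2g-1$ ways. Hence each square-tiled surface $f_0$ in $\HH(2g-2)$ arises from exactly $2g-1$ covers of type $1$ over $t_0$. By~\eqref{eq:count},
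\[
  n_1(d)=(2g-1)N_g(d)\sim\frac{v_g}{4g}\,d^{2g}.
\]

The set $\Sigma=\HH(2g-3,1)\smallsetminus\HH^\circ$ has dimension at most $2g$. Its closure $\overline\Sigma$ in the Hodge bundle therefore meets $\HH(2g-2)$ in dimension at most $2g-1$, that is, in a proper closed subset of each component. If $(C_0,f_0^*dz)\notin\overline\Sigma$, then all $2g-1$ covers that give $f_0$ lie on good components. The first assertion now follows from Section~\ref{subsec:volumes}.

A cover of type $2$ is determined by $f_0$, its two marked points, and a transposition joining the two corresponding cycles. There are $k_1k_2$ such transpositions. If $C_0$ is connected, it has genus $g-1$ and lies in the stratum $\HH(k_1-1,k_2-1)$, which has dimension $2g-1$. For fixed $g$ these covers contribute $O(d^{2g-1})$ to $n_2(d)$.

Otherwise $f_0$ is a pair of square-tiled surfaces in $\HH(2j-2)\times\HH(2g-2j-2)$ for some $1\leq j\leq g-1$, with $k_1=2j-1$ and $k_2=2g-2j-1$. By~\eqref{eq:count} and the beta integral, $k_1k_2$ times the number of such pairs of total degree at most $d$ is asymptotic to
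\begin{equation}\label{eq:pairs}
  \frac{v_j}{4j}\cdot\frac{v_{g-j}}{4(g-j)}\binom{2g}{2j}^{-1}d^{2g}.
\end{equation}
It follows that
\[
  \rho\leq\sum_{j=1}^{g-1}\frac{v_jv_{g-j}}{v_g}\cdot\frac g{4j(g-j)}\binom{2g}{2j}^{-1}.
\]
By~\eqref{eq:volumes}, the first two factors in each term are bounded by an absolute constant. The terms with $j=1$ and $j=g-1$ are then $O(1/g^2)$, and each of the others is $O(1/g^4)$.
\end{proof}

\subsection{The multiplicity along the subcanonical loci.}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
If $B$ covers a component of $\mathcal B_d$ with degree $e$, then $m_1/e$, $m_1^\pm/e$ and $m_2/e$ count the points of the corresponding kinds in the fiber of this component over $t_0$. Divide~\eqref{eq:one_curve} by $e$ and sum over the good components. The right-hand side can only increase if we include the remaining components. Hence
\[
  \mu^+n_1^+(d)+\mu^-n_1^-(d)\leq\frac{2g-1}{24}\bigl(n_1(d)+7n_2(d)\bigr)a+\frac\nu2\bigl(n_1(d)+(2g-1)n_2(d)\bigr).
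\]
Divide by $n_1(d)$ and let $d\to\infty$. Lemma~\ref{lemma:count} gives
\[
  \rho^+\mu^++\rho^-\mu^-\leq\frac{2g-1}{24}(1+7\rho)\,a+\frac\nu2\bigl(1+(2g-1)\rho\bigr).
\]
The numbers $\rho^\pm$ and $\rho$ do not depend on $D$. Put $\mu=\max(\mu^+,\mu^-)$. By~\eqref{eq:volumes} and~\eqref{eq:nu}, the left-hand side is at least $\bigl(\frac12-O(1/g)\bigr)(\mu+\nu)$. We cancel $\nu/2$ on both sides and use $\nu\leq\mu$ and $\rho=O(1/g^2)$ to get
\[
  \Bigl(\frac12-O(1/g)\Bigr)\mu\leq\Bigl(\frac g{12}+O(1)\Bigr)a,
\]
with absolute implied constants. For large $g$ this gives $\mu\leq(g/6+O(1))\,a$.
\end{proof}

\begin{rem}
Part (3) of Theorem~\ref{thm:main} applies to every irreducible subvariety that contains $\G^+$ or $\G^-$. This includes many loci defined by meromorphic differentials and by $k$-differentials. Let $l_1,\dots,l_n$ be integers with sum $k(2g-2)$. Suppose that $\prod(x-x_i)^{l_i/k}dx$ has zero residue at infinity for some distinct points $x_i\in\CC$. Then this form equals $y^{2g-2}dy$ in a suitable coordinate near infinity. After rescaling, a large disc in the $x$-plane can be glued in place of a small disc around the zero of any $\omega\in\HH^\pm(2g-2)$. So each of $\G^+$ and $\G^-$ lies in the closure of the image of some component of the stratum of $k$-differentials of type $(l_1,\dots,l_n)$, and the bound holds for that component.
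\end{rem}

\section{Families through a general point of a stratum.}\label{sec:Lang}

We use three known results.
\begin{itemize}
  \item The Hodge bundle $\EE$ of a family of stable curves is nef (see~\cite{Fu}).
  \item Over a projective curve, a subsheaf of $\EE$ killed by the Higgs field has non-positive degree (see~\cite{Zu}).
  \item A smooth projective variety $V$ is of general type if some tensor power of $\Omega_V$ contains a subsheaf with big determinant (see~\cite[Theorem~7.11]{CP}).
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:Lang}]
Let $\pi:X\to V$ be the family and $\varphi$ its moduli map. Put $\sigma=(3+c/g)s_g$. By Theorem~\ref{thm:BG} we may assume that $\sigma\leq1/2$. Then $\varphi^*(\lambda-\delta)$ is big by Theorem~\ref{thm:main}(3).

Over the locus of smooth fibers, the Higgs field $\vartheta:\EE\to\EE^\vee\otimes\Omega_V$ is given by the product map
\[
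  \EE\otimes\EE\to\pi_*\omega_\pi^{\otimes2}=\varphi^*\Omega_{\cM}(\log\delta),
\]
followed by the pullback of forms. Let $\mathcal K\subset\EE$ be the saturated subsheaf that is generically the kernel of $\vartheta$. The class $c_1(\mathcal K)$ has non-positive degree on every curve through a general point of $V$. So $-c_1(\mathcal K)$ is pseudo-effective by~\cite{BDPP}. In particular $\mathcal K\neq\EE$.

Next we remove the poles of $\vartheta$. Let $\Gamma\subset V$ be a prime divisor whose general fiber has $k$ nodes, so that $\Gamma$ occurs in $\varphi^*\delta$ with multiplicity at least $k$. Let $t_1,\dots,t_k$ be the smoothing parameters of the nodes near a general point of $\Gamma$. The pullback of $dt_i/t_i$ has a simple pole along $\Gamma$. For a quadratic differential, the coefficient of $dt_i/t_i$ vanishes on $\Gamma$ exactly when its biresidue at the $i$-th node does. Hence $\vartheta(\alpha)$ has no pole along $\Gamma$ if $\alpha|_\Gamma$ has zero residue at every node.

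Let $\EE'\subset\EE$ be the subsheaf defined by these conditions for all $\Gamma$. The quotient $\EE/\EE'$ has length at most $k$ at the generic point of $\Gamma$. Let $\mathcal A$ be the image of $\EE'$ in $\EE/\mathcal K$, and let $r\geq1$ be its rank. Then $\vartheta$ induces an injection
\begin{equation}\label{eq:A}
  \mathcal A\hookrightarrow\EE^\vee\otimes\Omega_V.
\end{equation}
Moreover, $c_1(\mathcal A)-\varphi^*(\lambda-\delta)$ is pseudo-effective, so $\det\mathcal A$ is big.

From~\eqref{eq:A} we obtain a non-zero map $\det\mathcal A\otimes\EE^{\otimes r}\to\Omega_V^{\otimes r}$. Its image is the tensor product of $\det\mathcal A$ and a torsion-free quotient of a nef bundle. The image therefore has big determinant, and $V$ is of general type.

Finally, let $V$ be a curve of genus $\gamma$, so that $\gamma\geq2$. Since $\EE$ is nef, \eqref{eq:A} gives
\[
  (\lambda-\delta)\cdot V\leq\deg\mathcal A\leq r(2\gamma-2)\leq g(2\gamma-2).
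\]
Together with $\delta\cdot V\leq\sigma\,(\lambda\cdot V)$ this yields $\delta\cdot V\leq4\sigma g(\gamma-1)$. The number of singular fibers is at most $\delta\cdot V$, and $\sigma=O(1/\log^2g)$.
\end{proof}

\section{A test in genus two.}\label{sec:check}

Sections~\ref{subsec:covers} and~\ref{subsec:degrees} and the counts of $n_1(d)$ and $n_2(d)$ remain valid for $g=2$. In this genus the relation $10\lambda=\delta_0+2\delta_1$ gives an independent check.

We have $v_1=\pi^2/3$ and $v_2=\pi^4/40$, so $n_1(d)\sim\pi^4d^4/320$. Up to $O(d^3)$, the covers of type $2$ correspond bijectively to unordered pairs of square-tiled tori. Their number is half of~\eqref{eq:pairs}, that is, $n_2(d)\sim\pi^4d^4/1728$. Thus $n_1/n_2\to27/5$.

Now sum the degrees over all components of $\mathcal B_d$, with the weights $1/e$ used above. Since $k_1=k_2=1$, formula~\eqref{eq:lambda} gives
\[
  12\lambda=\frac{n_1}3+3n_2\sim\frac{24}5\,n_2.
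\]
When $p$ and $q$ are forgotten, the bridge $R$ in a fiber of type $2$ contracts to a node with smoothing parameter $t^2$. Hence $\delta_1\sim2n_2$ and $\delta_0=o(n_2)$. Both sides of $10\lambda=\delta_0+2\delta_1$ are then asymptotic to $4n_2$, as they should be.

\end{document}
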